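\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}

\title{Almost Truthful Fair Division Beyond Additive Agents:\\ A Constant Incentive Ratio via Stable Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Deterministic truthful mechanisms without money cannot divide indivisible goods fairly. A standard response is to ask for a fair mechanism with a small \emph{incentive ratio}, the largest factor by which an agent can increase her value by lying. For $n$ agents with \emph{submodular} valuation functions, the best known mechanism is a greedy version of Round-Robin. It is $1/2$-approximately \emph{envy-free up to one good} ($1/2$-EF1) and has incentive ratio $n$, and Tao and Yang left open where in the interval $(1,n]$ the optimal ratio lies. We show that it is bounded by an absolute constant. Specifically, we give a deterministic mechanism that allocates all the goods, is $1/2$-EF1 for submodular agents, and has incentive ratio $O(1)$. The same mechanism is $1/3$-EF1 with incentive ratio $O(1)$ for the larger class of \emph{XOS} valuation functions. Our starting point is an idea of Amanatidis, Birmpas, Lazos, Leonardi, and Reiffenh\"auser: a single agent has only a small effect on the goods that remain available in Round-Robin. We construct market prices that have an analogous stability property for arbitrary XOS agents.
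\end{abstract}

\section{Introduction}

Suppose that a set of indivisible goods must be divided among $n$ agents, without payments. Envy cannot always be avoided, so the usual goal is \emph{envy-freeness up to one good} (EF1) \cite{LMMS04,Budish11} or an approximation of it. When the preferences are known, an EF1 allocation exists for all monotone valuation functions \cite{LMMS04}. When they are reported by strategic agents, the situation is much worse. No deterministic truthful mechanism gives a meaningful fairness guarantee, even for two additive agents \cite{ABCM17}.

One way around this impossibility is to tolerate manipulation but limit its benefit. A mechanism has \emph{incentive ratio} at most $\rho$ if no agent can multiply her value by more than $\rho$ by misreporting, whatever the others report \cite{CDTZZ22}. For additive agents, Round-Robin is EF1 and has incentive ratio $2$ \cite{XL20}. Tao and Yang \cite{TY} asked what can be achieved for richer preferences. They showed that the optimal ratio of an EF1 mechanism lies in $[1.5,2]$ for additive functions, lies in $[1.618,2]$ for subadditive cancelable functions, and is infinite for general cancelable functions.

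The one class for which they did not determine the order of magnitude is that of \emph{submodular} functions. Here the natural mechanism lets the agents take turns picking a good of largest marginal value. It is $1/2$-EF1 \cite{ABLLR23}, but its incentive ratio is $n$ \cite[Theorem~6.1]{TY}. Thus the best ratio of a $1/2$-EF1 mechanism was only known to lie in $(1,n]$ \cite[Table~1]{TY}. To our knowledge, no bound of $o(n)$ was known for any constant approximation of EF1. In this work we show that the ratio need not grow with $n$ at all.

\subsection{Contribution and Technical Considerations}

We introduce a deterministic mechanism, Pick-and-Price, that always allocates all the goods. It has the following properties, where $C$ is an absolute constant.
\begin{itemize}
\item For submodular agents, it is $1/2$-EF1 (Theorem~\ref{thm:fair}) and has incentive ratio at most $C$ (Theorem~\ref{thm:ratio}). This replaces the upper bound of $n$ by a constant with no loss in the fairness guarantee.
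\item For XOS agents, it is $1/3$-EF1 and has incentive ratio at most $C$, by the same two theorems.
\item For XOS agents, each of its $\alpha$-approximate pure Nash equilibria is $(\alpha/C)$-EF1 with respect to the true valuation functions (Theorem~\ref{thm:pne}).
\end{itemize}

The key idea comes from Amanatidis et al.\ \cite{ABLLR23}, who study the equilibria of Round-Robin when agents submit rankings. They compare two runs that differ in one report, and prove that the sets of goods allocated in the two runs drift apart by at most one good per round \cite[Lemma~4.6]{ABLLR23}. A bundle formed in one run can then be charged to the goods that the agent picks in the other. We follow this plan. The obstacle is that their lemma needs the other agents to follow fixed rankings. If they pick by marginal value, changing one pick may change how everyone ranks the remaining goods.

We therefore use only one round of Round-Robin, and afterwards measure availability by \emph{prices}. These come from a fractional market based on the Nash welfare objective, with a surcharge proportional to the square root of each price. The surcharge makes demand react to a price even when that price is far below what the buyers are willing to pay. Our main technical result (Theorem~\ref{thm:stable}) says that one agent can move the vector of square roots of the (capped) prices by only a constant Euclidean distance. Hence a bundle of constant price after a lie also has constant price under the truth.

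It remains to find a fair allocation in which every bundle has constant price and every agent gets a constant fraction of the value of her best cheap set. We round the market solution to two cheap blocks per agent. The second block serves to ensure that at least half of the agents end up with bundles to which the leftover goods can safely be added.

Our result is about existence and order of magnitude. The proof gives $C=2\cdot10^{10}$, which we have not optimized, so the improvement is for large $n$. For submodular agents, running greedy Round-Robin when $n<C$ gives the ratio $\min\{n,C\}$. Also, the mechanism reads entire valuation functions, and we do not claim that it runs in polynomial time.

\subsection{Further Related Work}

For divisible resources, constant incentive ratios are known for several classes of Fisher markets \cite{CDTZZ22} and for Nash welfare maximization \cite{BTWY}. For indivisible goods and additive agents, randomization makes truthfulness in expectation compatible with relaxed envy-freeness \cite{BT} and with approximate maximin shares \cite{BFM26,MTW26}. The study of fairness at equilibrium began in \cite{ABFLLR21}; see \cite{AABFLR26} for a correction and further bounds. Without incentives, Feige and Fine \cite{FF26} combine EF1 with a constant fraction of the maximin share for submodular agents. Their algorithm also starts with one round of picks.

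Several of our tools are borrowed. Our market modifies the dual of the configuration program for Nash welfare of Feng and Li \cite{FL24}. Lemma~\ref{lem:round} is proved by the inductive counting method of Rosenfeld \cite{Ros20} and of Wanless and Wood \cite{WW22}. Related rounding problems are treated in \cite{BGR21,CFHLZ26}. Giving away a minimal envied subset of a pool of unallocated goods is due to Chaudhury et al.\ \cite{CKMS21}, and merging two unenvied sets at the cost of a factor $2$ goes back to Plaut and Roughgarden \cite{PR20}.

\section{Preliminaries}

There is a set $N=\{1,\dots,n\}$ of agents and a set $M$ of $m$ goods. For a vector $w$ indexed by goods, we write $w(S)=\sum_{g\in S}w_g$. Every valuation function $v:2^M\to\mathbb{R}_{\ge0}$ is monotone and has $v(\emptyset)=0$. We write $v(g)$ for $v(\{g\})$ and $v(g\mid S)$ for $v(S\cup\{g\})-v(S)$. The function $v$ is
\begin{itemize}
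\item \emph{submodular}, if $v(S\cup T)+v(S\cap T)\le v(S)+v(T)$ for all $S,T$; equivalently, $v(g\mid S)$ does not increase as $S$ grows;
\item \emph{XOS}, if there is a finite set of vectors in $\mathbb{R}_{\ge0}^M$, called \emph{clauses}, such that for all $S$ the value $v(S)$ is the maximum of $w(S)$ over the clauses $w$;
\item \emph{subadditive}, if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$.
\end{itemize}
Submodular functions are XOS, and XOS functions are subadditive \cite{LLN06}. From now on, all true and reported valuation functions are XOS. For each such function we fix one set of clauses, once and for all.

\subsection{Fairness Notions}

An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $M$ into possibly empty bundles. In particular, no good may be discarded.

\begin{definition}
An allocation is \emph{$\alpha$-EF1} if for all agents $i,j$ with $A_j\ne\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge\alpha\, v_i(A_j\setminus\{g\})$.
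\end{definition}

\subsection{Mechanisms and Incentives}

A mechanism $\cM$ maps each reported profile $\bv=(v_1,\dots,v_n)$ to an allocation $(\cM_1(\bv),\dots,\cM_n(\bv))$. It is $\alpha$-EF1 if this allocation is always $\alpha$-EF1 with respect to $\bv$. We write $(v_i',\bv_{-i})$ for the profile in which $v_i$ is replaced by $v_i'$.

\begin{definition}
A mechanism $\cM$ has \emph{incentive ratio} at most $\rho$ if $v_i(\cM_i(v_i',\bv_{-i}))\le\rho\, v_i(\cM_i(\bv))$ for every profile $\bv$, agent $i$, and report $v_i'$.
\end{definition}

For $\alpha\in(0,1]$, a reported profile is an \emph{$\alpha$-approximate pure Nash equilibrium} (PNE) if each agent's true value for her bundle is at least $\alpha$ times what she could obtain by changing only her own report.

\subsection{The Pick-and-Price Mechanism}

Mechanism~\ref{mech} gives the outline; its last three steps are defined in Sections~\ref{sec:prices} and~\ref{sec:fair}. Ties in the first step are broken by a fixed order on $M$. Any choice left open in the other steps may be made by an arbitrary deterministic rule.

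\floatname{algorithm}{Mechanism}
\begin{algorithm}[ht]
\caption{Pick-and-Price$(v_1,\dots,v_n)$}\label{mech}
\begin{algorithmic}[1]
\State For $i=1,\dots,n$, give agent $i$ the available good $g_i$ that maximizes $v_i(g_i)$.
\State Find a market equilibrium on $R=M\setminus\{g_1,\dots,g_n\}$ (Section~\ref{sec:market}).
\State Round it to disjoint blocks $B_i^1,B_i^2\subseteq R$, for $i\in N$ (Section~\ref{sec:blocks}).
\State Allocate all of $R$ by Algorithm~\ref{alg} (Section~\ref{sec:complete}).
\end{algorithmic}
\end{algorithm}

If $m\le n$, the mechanism stops when the first step runs out of goods. It is then truthful, and its outcome is EF1 for any valuation functions. We thus assume $m>n$. Let $\gamma_i=v_i(g_i)$. We will repeatedly use that
\begin{equation}\label{eq:first}
v_i(g)\le\gamma_i\qquad\text{for all }g\notin\{g_1,\dots,g_{i-1}\}.
\end{equation}
The next lemma is the one-round case of the stability argument in \cite{ABLLR23}.

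\begin{lemma}\label{lem:oneround}
Suppose that two profiles differ only in the report of agent $i$, and let $R,R'$ be the goods left after the first step in the two runs. Then agents $1,\dots,i-1$ pick the same goods in both runs, and $|R\setminus R'|=|R'\setminus R|\le1$.
\end{lemma}

\begin{proof}
The runs agree until $i$ picks. Right after that, the two available sets are either equal or of the form $Z\cup\{a\}$ and $Z\cup\{a'\}$. Each later agent preserves this property, since she uses the same ranking in both runs. This is clear if the sets are equal. Otherwise, consider her top good in $Z\cup\{a,a'\}$. If it lies in $Z$, she takes it in both runs. If it is, say, $a$, then she leaves $Z$ in one run and $Z\cup\{a'\}$ minus one good in the other.
\end{proof}

\section{Existence and Stability of Prices}\label{sec:prices}

The prices in this section are internal to the mechanism; no money changes hands. We fix the constants
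\[
\kappa=1/64,\qquad \eps=1/50,\qquad \theta=1/6.
\]

\subsection{The Market}\label{sec:market}

Each agent $i$ has a finite set of \emph{options}. An option $o$ has a set of goods $S\subseteq R$, a \emph{share} $b_g>0$ for each $g\in S$, and a \emph{worth} $\omega(o)$. We put $b_g=0$ for $g\notin S$. There are two kinds of options.
\begin{itemize}
\item For each clause $w$ of $v_i$ and each nonempty $S\subseteq R$ on which $w$ is positive, there is an option $(w,S)$. Its shares are $b_g=w_g/w(S)$. Its worth is $\ln w(S)$ if $|S|=1$, and $\ln w(S)-\theta$ if $|S|\ge2$.
\item The \emph{null option} has $S=\emptyset$ and worth $\ln\lambda_i$. Here $\lambda_i$ is the smallest positive value of $v_i(g)$ over $g\in M$, or $1$ if there is no such value.
\end{itemize}
The fee $\theta$ will ensure that a very expensive good is only ever bought alone.

For a price vector $q\in\mathbb{R}_{\ge0}^R$, define
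\[
p_g=\min\{q_g,16\},\qquad z_g=\sqrt{p_g}\in[0,4],\qquad h_g=q_g-p_g .
\]
Thus $p_g$ is the capped price and $h_g$ is the excess over the cap. The cost of an option is
\[
\cost_q(o)=\sum_{g\in S}\big(q_g+\eps\sqrt{b_g}\,z_g\big)=c_o(z)+h(S),
\quad\text{where}\quad
c_o(z)=\sum_{g\in S}\big(z_g^2+\eps\sqrt{b_g}\,z_g\big).
\]
As the shares sum to at most $1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\sum_{g\in S}\sqrt{b_g}\,z_g\le\sqrt{p(S)}.
\end{equation}
Let $\phi_i(q)$ be the maximum of $\omega(o)-\cost_q(o)$ over the options of agent $i$. We say that $i$ \emph{demands} the options that attain this maximum.

\begin{lemma}\label{lem:demand}
Let $o$ be a demanded option, with goods $S$ and shares $b$.
\begin{enumerate}
\item[(a)] If $|S|\ge2$, then $q_g\le14b_g$ for all $g\in S$. In particular, $z_g<4$ and $h_g=0$ for these goods.
\item[(b)] We always have $c_o(z)\le17$, and $\sqrt{b_g}\ge z_g/4$ for all $g\in S$.
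\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $o=(w,S)$, let $Q=q(S)$, and fix $g\in S$. The option $(w,\{g\})$ costs at most $\cost_q(o)+4\eps$, and its worth is $\omega(o)+\theta-\ln(1/b_g)$. Since $o$ is demanded, $\ln(1/b_g)\ge\theta-4\eps>1/12$. Hence $b_g\le12/13$, and the number $t=b_g/(1-b_g)$ is at most $13b_g$.

Next, consider the option $(w,S\setminus\{g\})$. Its worth is at least $\omega(o)-\ln(1+t)\ge\omega(o)-t$. Its shares are those of $o$ multiplied by $1+t$. By \eqref{eq:cs} and $\sqrt{1+t}\le1+t/2$, its cost is at most $\cost_q(o)-q_g+\eps t\sqrt Q/2$. Since $o$ is demanded,
\[
q_g\le t\big(1+\eps\sqrt Q/2\big)\le13b_g\big(1+\sqrt Q/100\big).
\]
Summing over $g\in S$ gives $Q\le13+0.13\sqrt Q$, so $Q<16$. Substituting this back gives $q_g\le14b_g$.

For (b), note that $p_g\le16b_g$ for all $g\in S$. This follows from (a) if $|S|\ge2$, and from $b_g=1$ if $|S|=1$. Thus $\sqrt{b_g}\ge z_g/4$ and $p(S)\le16$, and \eqref{eq:cs} gives $c_o(z)\le16+4\eps\le17$.
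\end{proof}

Suppose now that each agent $i$ has a probability distribution $\mu_i$ over her options. For $g\in R$, let
\[
x_g=\sum_{i\in N}\Pr_{\mu_i}[g\in S],\qquad
y_g=\sum_{i\in N}\E_{\mu_i}\big[\sqrt{b_g}\big],\qquad
r_g=\kappa-x_g .
\]
We think of $\kappa$ as the supply of each good, so that $r_g$ is the unsold supply.

\begin{definition}
The pair $(q,\mu)$ is a \emph{market equilibrium} if each $\mu_i$ is supported on options that $i$ demands at $q$, and every $g\in R$ satisfies
\begin{gather}
r_g\ge0\quad\text{and}\quad r_gh_g=0,\label{eq:E1}\\
(2r_gz_g-\eps y_g)(t-z_g)\ge0\quad\text{for all }t\in[0,4].\label{eq:E2}
\end{gather}
\end{definition}

\begin{lemma}\label{lem:eq}
A market equilibrium exists. In every market equilibrium, $p(R)\le1088n$, and $r_g\ge\kappa/401$ whenever $z_g<4$.
\end{lemma}

\begin{proof}
Consider the function
\[
\Lambda(q,\mu)=\kappa\, q(R)+\sum_{i\in N}\E_{o\sim\mu_i}\big[\omega(o)-\cost_q(o)\big].
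\]
It is continuous, affine in $\mu$, and convex in $q$, since $z_g$ is a concave function of $q_g$. Both domains are convex, and that of $\mu$ is compact. Under these conditions, the minimax theorem \cite{Sion58} gives $\max_\mu\inf_q\Lambda=\inf_q\max_\mu\Lambda$. The infimum on the right is attained, because $\max_\mu\Lambda(q,\mu)$ is continuous in $q$ and at least $\kappa\, q(R)+\sum_i\ln\lambda_i$. Hence $\Lambda$ has a saddle point $(q,\mu)$.

At this point each $\mu_i$ is supported on demanded options. Moreover, $q_g$ minimizes $r_gs-\eps y_g\sqrt{\min\{s,16\}}$ over $s\ge0$. This function is affine with slope $r_g$ for $s\ge16$, which gives \eqref{eq:E1}. It follows that $z_g$ minimizes $r_gt^2-\eps y_gt$ over $t\in[0,4]$, which gives \eqref{eq:E2}.

Now take any market equilibrium. Setting $t=0$ in \eqref{eq:E2} yields $r_gz_g^2\le\eps y_gz_g/2$. By Lemma~\ref{lem:demand}(b),
\[
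\kappa\, p(R)=\sum_{g\in R}(x_g+r_g)z_g^2\le\sum_{g\in R}\big(x_gz_g^2+\eps y_gz_g\big)=\sum_{i\in N}\E_{o\sim\mu_i}[c_o(z)]\le17n .
\]
If $z_g<4$, setting $t=4$ yields $2r_gz_g\ge\eps y_g$. For $z_g=0$ this forces $y_g=0$, so $x_g=0$ and $r_g=\kappa$. For $z_g>0$ we use $y_g\ge x_gz_g/4$, from Lemma~\ref{lem:demand}(b), and obtain $r_g\ge x_g/400=(\kappa-r_g)/400$.
\end{proof}

\subsection{Unilateral Deviations}

We can now state the main result of this section. It holds for every choice of equilibria, and the bound depends on neither $n$ nor $m$.

\begin{theorem}\label{thm:stable}
Suppose that two profiles differ only in the report of agent $i$. Let $R,R'$ be the goods left after the first step, and let $(q,\mu)$ and $(q',\mu')$ be equilibria of the respective markets. Then
\[
\sum_{g\in R\cap R'}(z_g-z_g')^2\le38000^2 .
\]
\end{theorem}

The idea is to add up the inequalities saying that each agent prefers her choice in one market to her choice in the other. These are unavailable for agent $i$, and for options containing a good sold in only one of the markets. Such exceptions have small total probability, but the excesses $h_g$ involved can be arbitrarily large. We therefore truncate the changes in $h_g$, and show that the unsold supply pays for the truncation error.

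\begin{proof}
Primed symbols refer to the second market. Let $R^*=R\cap R'$ and $J=\{g\in R^*:z_g\ne z_g'\}$. Put $d_g=h_g'-h_g$ for $g\in R^*$, and $\Delta_j=\phi_j(q)-\phi_j'(q')$ for $j\in N$. Let
\[
\eta=1/802,\qquad L=17\cdot803,\qquad \sigma(t)=\max\{-L,\min\{t,L\}\},
\]
so that $\eta(L-17)=17$. For an option $o$ of the first market, with goods $S$ and shares $b$, define
\begin{align*}
\pi(o)&=\sum_{g\in S\cap R^*}\Big((z_g')^2-z_g^2+\eps\sqrt{b_g}\,(z_g'-z_g)\Big),\\
\Gamma(o)&=\pi(o)+\sum_{g\in S\cap R^*}\sigma(d_g)+\eta\sum_{g\in S\cap J}|\sigma(d_g)| .
\end{align*}

\begin{claim}\label{cl:trunc}
If agent $j$ demands $o$ in the first market, then $\Gamma(o)\ge\sigma(\Delta_j)-(17+2L)$. If moreover $j\ne i$ and $S\subseteq R^*$, then $\Gamma(o)\ge\sigma(\Delta_j)$.
\end{claim}

\begin{proof}[Proof of the claim]
By Lemma~\ref{lem:demand}(b), $\pi(o)\ge-c_o(z)\ge-17$. By Lemma~\ref{lem:demand}(a), either $|S|\le1$ or $d_g\ge0$ for all $g\in S\cap R^*$. In both cases,
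\begin{equation}\label{eq:subadd}
\sum_{g\in S\cap R^*}\sigma(d_g)\ge\sigma\big(d(S\cap R^*)\big)\ge-L .
\end{equation}
So $\Gamma(o)\ge-17-L$, and the first statement follows from $\sigma(\Delta_j)\le L$.

Now let $j\ne i$ and $S\subseteq R^*$. Then $o$ is also an option of $j$ in the second market, with the same worth. Hence
\[
\Delta_j\le\cost_{q'}(o)-\cost_q(o)=\pi(o)+d(S).
\]
At least one of the following three cases applies.

\emph{Case 1: $|d_g|\le L-17$ for all $g\in S$.} Then $\Gamma(o)\ge\pi(o)+d(S)$. The sum $d(S)$ has at most one term or only nonnegative terms, so $\pi(o)+d(S)\ge-L$. Thus $\Gamma(o)\ge\max\{\Delta_j,-L\}\ge\sigma(\Delta_j)$.

\emph{Case 2: $|d_g|>L-17$ for some $g\in S\cap J$.} Then the last term of $\Gamma(o)$ is at least $17$. As $\sigma$ is non-decreasing and $1$-Lipschitz, \eqref{eq:subadd} gives
\[
\sigma(\Delta_j)\le\sigma(d(S))+\max\{\pi(o),0\}\le\sum_{f\in S}\sigma(d_f)+\pi(o)+17\le\Gamma(o).
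\]

\emph{Case 3: $|d_g|>L-17$ for some $g\in S\setminus J$.} One of $h_g,h_g'$ is positive, so $z_g=z_g'=4$. By Lemma~\ref{lem:demand}(a), $S=\{g\}$. Therefore $\pi(o)=0$ and $\Gamma(o)=\sigma(d_g)\ge\sigma(\Delta_j)$.
\end{proof}

Define $\Gamma'$ for options of the second market by exchanging the roles of the two markets. This changes the signs of all $d_g$ and $\Delta_j$, and the claim holds symmetrically. Let
\[
G=\sum_{j\in N}\Big(\E_{o\sim\mu_j}[\Gamma(o)]+\E_{o\sim\mu_j'}[\Gamma'(o)]\Big).
\]
In each market, the options not covered by the second statement of the claim have total probability at most $1+\kappa$, summed over the agents. Indeed, agent $i$ accounts for $1$. By Lemma~\ref{lem:oneround} at most one good lies outside $R^*$, and by \eqref{eq:E1} it accounts for at most $\kappa$. Since $\sigma(\Delta_j)+\sigma(-\Delta_j)=0$, we get
\begin{equation}\label{eq:Glow}
G\ge-2(1+\kappa)(17+2L).
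\end{equation}

Next we bound $G$ from above, one good at a time. Fix $g\in R^*$ and drop the subscript. Using $x-x'=r'-r$, the contribution of $g$ to $G$ is $G_1+G_2$, where
\begin{align*}
G_1&=(r'-r)\big((z')^2-z^2\big)+\eps(y-y')(z'-z),\\
G_2&=(r'-r)\,\sigma(d)+\eta(x+x')\,|\sigma(d)|\cdot\mathbf{1}[g\in J].
\end{align*}
Rearranging and applying \eqref{eq:E2} in both markets gives
\[
G_1=-(r+r')(z'-z)^2-(2rz-\eps y)(z'-z)-(2r'z'-\eps y')(z-z')\le-(r+r')(z'-z)^2 .
\]
By \eqref{eq:E1}, $d>0$ implies $r'=0$, and $d<0$ implies $r=0$. So $(r'-r)\sigma(d)=-(r+r')|\sigma(d)|$. If $g\notin J$, it follows that $G_1+G_2\le0$. If $g\in J$, then one of $z,z'$ is below $4$, and Lemma~\ref{lem:eq} gives
\[
r+r'\ge\kappa/401=2\kappa\eta\ge\eta(x+x').
\]
Hence $G_2\le0$ and $G_1\le-\frac{\kappa}{401}(z'-z)^2$. Summing over $g$ and comparing with \eqref{eq:Glow},
\[
\sum_{g\in R^*}(z_g-z_g')^2\le\frac{401}{\kappa}\cdot2(1+\kappa)(17+2L)=401\cdot130\cdot27319<38000^2.\qedhere
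\]
\end{proof}

\section{Fairness Properties of the Mechanism}\label{sec:fair}

In this section we fix a reported profile $\bv$ and the equilibrium $(q,\mu)$ chosen by the mechanism. The \emph{price} of a set $T\subseteq R$ now means its capped price $p(T)$. We call $T$ \emph{small} if $|T|\le1$ or $p(T)\le1/2$. Let
\[
F_i=\max\{v_i(T):T\subseteq R\text{ is small}\},\qquad u_i(T)=v_i(T\cup\{g_i\}).
\]
Finally, let $\tau_i=2$ if $v_i$ is submodular, and $\tau_i=3$ otherwise.

\begin{theorem}\label{thm:fair}
Mechanism~\ref{mech} returns an allocation $(A_1,\dots,A_n)$ such that, for all $i,j\in N$,
\begin{enumerate}
\item[(a)] $v_i(A_i)\ge v_i(A_j\setminus\{g_j\})/\tau_i$;
\item[(b)] $v_i(A_i)\ge\max\{\gamma_i,F_i/\tau_i\}$;
\item[(c)] $p(A_j\setminus\{g_j\})\le4400$.
\end{enumerate}
In particular, the mechanism is $1/2$-EF1 for submodular agents and $1/3$-EF1 for XOS agents.
\end{theorem}

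\subsection{Two Blocks for Every Agent}\label{sec:blocks}

Since each good is sold with small total probability, we can select options that barely overlap. The next lemma achieves this for all agents at once.

\begin{lemma}\label{lem:round}
Let $(S_k,b^k)$, for $k=1,\dots,\ell$, be independent random pairs with finite support, where $S_k\subseteq R$ and $b^k$ is a nonnegative vector supported on $S_k$ with $b^k(S_k)\le1$. Suppose that $\sum_k\Pr[g\in S_k]\le1/32$ for every $g\in R$. Then, with positive probability, there are pairwise disjoint sets $K_k\subseteq S_k$ with $b^k(S_k\setminus K_k)\le1/8$ for all $k$.
\end{lemma}

\begin{proof}
For $I\subseteq\{1,\dots,\ell\}$, let $\mathcal{G}_I$ be the event that such sets exist for the indices in $I$. It depends only on the pairs indexed by $I$, and it implies $\mathcal{G}_{I'}$ for every $I'\subseteq I$. We show by induction on $|I|$ that $\Pr[\mathcal{G}_{I\cup\{k\}}]\ge\Pr[\mathcal{G}_I]/2$ for all $k\notin I$. As $\Pr[\mathcal{G}_\emptyset]=1$, this proves the lemma.

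If $\mathcal{G}_I$ holds and $\sum_{j\in I}b^k(S_j)\le1/8$, then $\mathcal{G}_{I\cup\{k\}}$ holds, since we may take $K_k=S_k\setminus\bigcup_{j\in I}S_j$. Therefore
\begin{align*}
\Pr[\mathcal{G}_I]-\Pr[\mathcal{G}_{I\cup\{k\}}]
&\le8\sum_{j\in I}\E\big[\mathbf{1}[\mathcal{G}_I]\cdot b^k(S_j)\big]\\
&\le8\sum_{j\in I}\Pr[\mathcal{G}_{I\setminus\{j\}}]\cdot\E\big[b^k(S_j)\big]\\
&\le16\Pr[\mathcal{G}_I]\sum_{g\in R}\E[b^k_g]\sum_{j\in I}\Pr[g\in S_j]
\;\le\;\tfrac12\Pr[\mathcal{G}_I].
\end{align*}
The first inequality is Markov's. The second replaces $\mathcal{G}_I$ by $\mathcal{G}_{I\setminus\{j\}}$, which is independent of pairs $j$ and $k$. The third uses the induction hypothesis and the independence of these two pairs. For $I=\emptyset$ the sums are empty, which gives the base case.
\end{proof}

We apply the lemma to $2n$ independent options, two from each $\mu_i$. Its hypothesis holds because $2x_g\le2\kappa=1/32$. The mechanism fixes an outcome of positive probability for which the sets $K_k$ exist. Each agent $i$ thus has two of these disjoint sets. From each of them, the mechanism selects a small subset that maximizes $u_i$. These subsets are her \emph{blocks} $B_i^1$ and $B_i^2$, named so that $u_i(B_i^1)\le u_i(B_i^2)$.

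\begin{lemma}\label{lem:blocks}
Each block $B$ of agent $i$ satisfies $u_i(B)\ge F_i/\tau_i$.
\end{lemma}

\begin{proof}
Let $B$ be selected from the set $K$, which comes from the demanded option $o$. Write $U=u_i(B)$, $\gamma=\gamma_i$, and $V=e^{\phi_i(q)+\theta}$. Since $U\ge\gamma$, we may assume that $F_i>\gamma$. By \eqref{eq:first}, $F_i$ is then attained by a set of price at most $1/2$, on which $q=p$. Take a clause attaining the value of this set and discard the goods on which it is zero. This gives an option of worth at least $\ln F_i-\theta$ and, by \eqref{eq:cs}, of cost at most $1/2+\eps/\sqrt2<0.515$. Hence
\begin{equation}\label{eq:F}
F_i\le e^{0.515}\,V<1.68\,V .
\end{equation}

Suppose first that $o$ has at most one good. Then $e^{\phi_i(q)}\le e^{\omega(o)}\le\gamma$. For a single good this follows from \eqref{eq:first}. For the null option it holds because $F_i>0$ implies that some good of $R$ has positive value, so $\lambda_i\le\gamma$. By \eqref{eq:F}, $F_i\le1.68\,e^{1/6}\gamma\le2U$.

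Now let $o=(w,S)$ with $|S|\ge2$, and put $s=p(K)$. As $o$ is demanded, $w(S)=Ve^{\cost_q(o)}\ge Ve^s$. So
\begin{equation}\label{eq:K}
u_i(K)\ge w(K)\ge\tfrac78Ve^s .
\end{equation}
If $s\le1/2$, then $K$ is small and $U\ge\frac78V\ge F_i/2$. Assume therefore that $s>1/2$.

For any nonnegative weights $(a_g)_{g\in K}$, there are a small set $T\subseteq K$ and a good $f\in K$ with
\begin{equation}\label{eq:knap}
a(K)\le2s\,\big(a(T)+a_f\big).
\end{equation}
Indeed, sort $K$ by non-increasing $a_g/p_g$, with goods of price zero first. Let $T$ be the longest prefix of price at most $1/2$, and let $f$ be the next good. Then $T\cup\{f\}$ has more than a $1/(2s)$ fraction of the price of $K$, and hence at least that fraction of its weight.

Taking $a=w$ gives $w(K)\le4sU$, as both $T$ and $\{f\}$ are small. By \eqref{eq:K}, the inequality $e^s\ge es$, and \eqref{eq:F}, we obtain $U\ge\frac{7e}{32}V>0.59\,V\ge F_i/3$.

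If $v_i$ is submodular, we choose the weights differently. Fix an order on $K$, and let $a_g$ be the marginal value of $g$ with respect to $g_i$ and the earlier goods of $K$. Then $u_i(K)=\gamma+a(K)$. By submodularity, $u_i(Z)\ge\gamma+a(Z)$ for all $Z\subseteq K$, and $a_f\le v_i(f)\le\gamma$. Thus $a(T)\le U-\gamma$ and $a_f\le\min\{\gamma,U-\gamma\}$. Now \eqref{eq:knap} gives
\[
u_i(K)\le\gamma+2s\big(U-\gamma+\min\{\gamma,U-\gamma\}\big)\le\big(2s+\tfrac12\big)U .
\]
The last inequality holds because the middle expression, as a function of $\gamma$, has slope $1$ below $U/2$ and slope $1-4s<0$ above it. By \eqref{eq:K}, the inequality $e^{s-3/4}\ge s+1/4$, and \eqref{eq:F}, we conclude that $U\ge\frac7{16}e^{3/4}\,V>0.92\,V\ge F_i/2$.
\end{proof}

\subsection{Completing the Allocation}\label{sec:complete}

Giving $\{g_i\}\cup B_i^1$ to each agent $i$ already satisfies the three inequalities of Theorem~\ref{thm:fair}, because blocks are small. However, it may leave many goods unallocated, and adding them to these bundles could create too much envy. Algorithm~\ref{alg} deals with this.

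The algorithm maintains disjoint sets $H_1,\dots,H_n\subseteq R$. The \emph{pool} is always $P=R\setminus\bigcup_iH_i$. A set $T\subseteq R$ is \emph{envied} by agent $k$ if $u_k(T)>u_k(H_k)$, and it is \emph{envied} if some agent envies it. For an envied set $T\subseteq P$, the operation $\textsc{Trade}(T)$ chooses an inclusion-minimal envied subset $T'\subseteq T$ and an agent $k$ who envies it. It then sets $H_k=T'$ and \emph{marks} $k$. Her previous set returns to the pool. Note that $T'\ne\emptyset$, and that no proper subset of $T'$ is envied.

\floatname{algorithm}{Algorithm}
\begin{algorithm}[ht]
\caption{Completing the allocation}\label{alg}
\begin{algorithmic}[1]
\State Set $H_i=B_i^1$ for all $i\in N$; all agents are unmarked.
\While{some unmarked agent $j$ has $B_j^2\subseteq P$}
  \If{$B_j^2$ is envied}
    \State $\textsc{Trade}(B_j^2)$
  \Else
    \State Set $H_j=B_j^2$ and mark $j$.
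  \EndIf
\EndWhile
\While{some $T\subseteq P$ with $p(T)\le2200$ is envied}
  \State $\textsc{Trade}(T)$
\EndWhile
\State Set $D_j=\emptyset$ for all $j\in N$.
\For{$g\in P$}
  \State Add $g$ to $D_j$, for a marked agent $j$ with the smallest $p(D_j)$.
\EndFor
\State \Return $A_j=\{g_j\}\cup H_j\cup D_j$, for $j\in N$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:complete}
Algorithm~\ref{alg} terminates, and no value $u_i(H_i)$ ever decreases. At the end:
\begin{enumerate}
\item[(i)] every unmarked agent $j$ has $H_j=B_j^1$ and $D_j=\emptyset$;
\item[(ii)] every marked agent $j$ has an unenvied set $Z_j\subseteq H_j$ with $|H_j\setminus Z_j|\le1$;
\item[(iii)] for every $j$, the set $D_j$ is unenvied, and both $H_j$ and $D_j$ have price at most $2200$.
\end{enumerate}
\end{lemma}

\begin{proof}
An agent is marked whenever her set changes, which gives (i). A trade strictly increases one value $u_k(H_k)$ and leaves the others unchanged. The only other update replaces $B_j^1$ by $B_j^2$; it does not decrease $u_j(H_j)$ and happens at most once per agent. So both while loops terminate, and an unenvied set stays unenvied. Property (ii) holds at the moment when a marked agent receives her set, and hence also at the end.

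For (iii), we first show that at least $n/2$ agents are marked when the first loop ends. At that time, the set of each marked agent is contained in a single second block, and the unmarked agents hold first blocks. If $j$ is unmarked, then $B_j^2\not\subseteq P$, so $B_j^2$ meets the set of some marked agent. Since the blocks are disjoint, different unmarked agents give different marked agents. This proves the bound.

Consequently, by Lemma~\ref{lem:eq}, a good is only added to a set $D_j$ whose price is at most $p(R)/(n/2)\le2176$. A single good has price at most $16$, so $p(D_j)\le2200$. As $D_j\subseteq P$ and the second loop has ended, $D_j$ is unenvied. Finally, $H_j$ is either a subset of a block, of price at most $16$, or was obtained in the second loop.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
The sets $H_j$ and $D_j$ partition $R$, so the output is an allocation. Let $t_i$ be the final value of $u_i(H_i)$. By Lemmata~\ref{lem:blocks} and~\ref{lem:complete},
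\[
v_i(A_i)\ge t_i\ge u_i(B_i^1)\ge\max\{\gamma_i,F_i/\tau_i\}.
\]
This proves (b), and (c) follows from Lemma~\ref{lem:complete}(iii).

For (a), we show that $v_i(H_j\cup D_j)\le\tau_it_i$. If $j$ is unmarked, this set is the small set $B_j^1$, whose value is at most $F_i\le\tau_it_i$. If $j$ is marked, then \eqref{eq:first} and subadditivity give
\[
v_i(H_j\cup D_j)\le\gamma_i+v_i(Z_j\cup D_j).
\]
Both $Z_j$ and $D_j$ are unenvied, so $u_i(Z_j)\le t_i$ and $u_i(D_j)\le t_i$. By subadditivity, the right-hand side is at most $3t_i$. If $v_i$ is submodular, the disjointness of $Z_j$ and $D_j$ gives the sharper bound
\[
v_i(Z_j\cup D_j)\le u_i(Z_j\cup D_j)\le u_i(Z_j)+u_i(D_j)-u_i(\emptyset)\le2t_i-\gamma_i ,
\]
and therefore $v_i(H_j\cup D_j)\le2t_i$.
\end{proof}

\section{Incentive Properties of the Mechanism}

Let $C=2\cdot10^{10}$. The two theorems below allow arbitrary XOS reports. They also hold, with the same proofs, when all true and reported functions are required to be submodular.

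\begin{theorem}\label{thm:ratio}
For any number of XOS agents and any number of goods, Mechanism~\ref{mech} has incentive ratio at most $C$.
\end{theorem}

\begin{theorem}\label{thm:pne}
Let $\alpha\in(0,1]$. For XOS agents, the allocation at any $\alpha$-approximate PNE of Mechanism~\ref{mech} is $(\alpha/C)$-EF1 with respect to the true valuation functions.
\end{theorem}

Both follow from one comparison between a run in which agent $i$ tells the truth and a run in which she may not.

\begin{lemma}\label{lem:compare}
Let $(A_1,\dots,A_n)$ and $(A_1',\dots,A_n')$ be the outputs on $\bv$ and on $(v_i',\bv_{-i})$. Let $g_1',\dots,g_n'$ be the goods picked in the first step of the second run. Then, for every $j\in N$,
\[
v_i\big(\{g_i'\}\cup(A_j'\setminus\{g_j'\})\big)\le C\cdot v_i(A_i).
\]
\end{lemma}

\begin{proof}
Let $T=(A_j'\setminus\{g_j'\})\cap R$, which is a subset of $R\cap R'$. By Lemma~\ref{lem:oneround}, the set in the statement consists of $T$, the good $g_i'$, and at most one good of $R'\setminus R$. Neither of the last two is among $g_1,\dots,g_{i-1}$, because those goods go to agents $1,\dots,i-1$ in the first step of both runs. By \eqref{eq:first}, each has value at most $\gamma_i$ under $v_i$.

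Theorem~\ref{thm:fair}(c), applied to the second run, gives $p'(T)\le4400$. By the triangle inequality and Theorem~\ref{thm:stable},
\[
\sqrt{p(T)}\le\sqrt{p'(T)}+\Big(\sum_{g\in T}(z_g-z_g')^2\Big)^{1/2}\le67+38000 ,
\]
so $p(T)\le1.5\cdot10^9$.

Partition $T$ into as few sets as possible that are small with respect to $p$. Such a partition exists, since singletons are small. Let $\ell$ be the number of parts. Any two parts have total price above $1/2$, or they could be merged. Hence $p(T)\ge\lfloor\ell/2\rfloor/2$, that is, $\ell\le4p(T)+1$. By subadditivity and Theorem~\ref{thm:fair}(b), applied to the first run, the value in the statement is at most
\[
2\gamma_i+\ell F_i\le(2+3\ell)\,v_i(A_i)\le(1.8\cdot10^{10}+5)\,v_i(A_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Lemma~\ref{lem:compare} with $j=i$ states that $v_i(A_i')\le C\, v_i(A_i)$.
\end{proof}

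\begin{proof}[Proof of Theorem~\ref{thm:pne}]
Let $(A_1',\dots,A_n')$ be the allocation at the approximate PNE. Let $A_i$ be the bundle that agent $i$ would get by switching to her true function $v_i$. For every $j$, Lemma~\ref{lem:compare} and the equilibrium condition give $v_i(A_j'\setminus\{g_j'\})\le C\,v_i(A_i)\le(C/\alpha)\,v_i(A_i')$.
\end{proof}

\section{Discussion and Future Directions}

We have shown that the optimal incentive ratio of a $1/2$-EF1 mechanism for submodular agents is $\Theta(1)$, and that the same is true of $1/3$-EF1 mechanisms for XOS agents. The exact constants remain unknown, and we expect them to be far smaller than ours.

Three further questions seem natural. The first is whether a constant ratio is compatible with exact EF1 for submodular agents. Our factor $1/2$ is used both for the blocks and for the leftover goods, so both steps would have to change. The second is whether a constant ratio can be achieved in polynomial time with value queries; Theorem~\ref{thm:stable} relies on the agents' demands being exactly optimal. The third is whether our results extend to subadditive functions, where there are no clauses from which to define the shares in the surcharge.

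\end{document}
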